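\documentclass[11pt, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title[Translations, Hilbert schemes, and $P=W$]
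{Translations, Hilbert schemes, and a short proof of $P=W$ for five families of parabolic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shen and Zhang that $P=W$ holds, in every rank, for the parabolic Higgs moduli spaces of types $\tilde{A}_0$, $\tilde{D}_4$, $\tilde{E}_6$, $\tilde{E}_7$, and $\tilde{E}_8$. We detect the perverse filtration on families of subschemes obtained by translation along elliptic curves, where the universal bundle can be written down.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Perverse filtrations}
Let $\pi: M\to B$ be a proper morphism of nonsingular varieties with $\dim M=2n$ and with fibers of dimension $n$. In the normalization of \cite{dCHM1}, its \emph{perverse filtration} is
\[
P_kH^d(M)=\mathrm{Im}\Big\{H^{d-n}\big(B,\,{}^{\mathfrak p}\tau_{\le k}(R\pi_\ast\BQ_M[n])\big)\to H^d(M)\Big\}.
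\]
This definition has no evident relation to the cup product, so it is usually hard to locate a product of given classes in the filtration. For the spaces considered here, we show that the filtration can be read off from finitely many pullback maps. Pullbacks are ring homomorphisms, so products require no additional work.

\subsection{Hilbert schemes and parabolic Higgs bundles}\label{setup}
Let $(E,o)$ be an elliptic curve and let $\Gamma\subset\mathrm{Aut}(E,o)$ be a subgroup. It is cyclic of order $1,2,3,4$, or $6$, and these cases are labeled $\tilde{A}_0$, $\tilde{D}_4$, $\tilde{E}_6$, $\tilde{E}_7$, $\tilde{E}_8$. We put
\[
A=\mathrm{Pic}^0(E),\qquad V=H^0(E,\Omega^1_E),\qquad X=A\times V\cong T^\ast E.
\]
The $\Gamma$-Hilbert scheme $S$ of $X$ is the minimal resolution of $X/\Gamma$. Extending \cite{GNR}, Gr\"ochenig \cite{Gr} identified $M_n=S^{[n]}$ with a moduli space of stable parabolic Higgs bundles of rank $n|\Gamma|$ on the curve $C=E/\Gamma$. Its Hitchin fibration is the composition
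\[
\pi_n: M_n\xrightarrow{\ f\ } Y=(X/\Gamma)^{(n)}\xrightarrow{\ h\ } B=(V/\Gamma)^{(n)}\cong\BC^n .
\]

The universal family comes from a $\Gamma$-equivariant vector bundle $\CU=\CU_n$ on $M_n\times E$, recalled in Section \ref{universal}. Let $R\subset E$ consist of $o$ and the points with nontrivial stabilizer. For $x\in R$ and a character $\chi$ of the stabilizer $\Gamma_x$, let $\CU_{x,\chi}$ be the $\chi$-eigenbundle of $\CU|_{M_n\times\{x\}}$. The \emph{tautological classes of Chern degree $k$} are
\begin{equation}\label{taut}
\int_\beta \ch_k(\CU)\quad\big(\beta\in H_i(E),\ i=0,1,2\big)\qquad\text{and}\qquad \ch_k(\CU_{x,\chi}).
\end{equation}
In Section 1 we define a decomposition $H^\ast(M_n)=\bigoplus_k G_kH^\ast(M_n)$ with $P_k=\bigoplus_{j\le k}G_j$, where $P_\bullet$ is the perverse filtration of $\pi_n$.

\begin{thm}\label{thmA}
In each of the five cases and for every $n\geq 1$:
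\begin{enumerate}
\item[(i)] A product of tautological classes whose Chern degrees add up to $k$ lies in $G_kH^\ast(M_n)$.
\item[(ii)] The products of tautological classes span $H^\ast(M_n)$.
\end{enumerate}
\end{thm}

It follows that $G_k$ is spanned by the products of total Chern degree $k$. In particular $G_j\cup G_k\subset G_{j+k}$, and the perverse filtration is multiplicative.

\subsection{The P=W conjecture}
Let $\CM'_n$ be the character variety attached to $M_n$ by Simpson's correspondence \cite{Si}; see Section \ref{step1}. Nonabelian Hodge theory gives a homeomorphism $M_n\cong\CM'_n$, through which we identify the two cohomology rings. De Cataldo, Hausel, and Migliorini \cite{dCHM1} conjectured that such identifications carry the perverse filtration to the weight filtration. Our purpose is to give a simpler proof of the following case of their conjecture.

\begin{thm}[Shen--Zhang \cite{SZ}]\label{PW}
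In each of the cases $\tilde{A}_0$, $\tilde{D}_4$, $\tilde{E}_6$, $\tilde{E}_7$, $\tilde{E}_8$, and for all $n\geq 1$ and $k\geq 0$,
\[
W_{2k}H^\ast(\CM'_n,\BQ)=W_{2k+1}H^\ast(\CM'_n,\BQ)=P_kH^\ast(M_n,\BQ).
\]
\end{thm}

The idea is as follows. Take a subscheme of $S$ supported on the exceptional curves and at one point in each of $l$ distinct smooth elliptic fibers. The latter $l$ pieces can be translated independently along their fibers. This gives a map $A^l\times F\to M_n$, where $F$ is a fiber of $f$. We give $H^i(A^l)\otimes H^{2j}(F)$ the \emph{level} $i+j$. The decomposition theorem for $f$ shows that a class whose pullbacks all have level $k$ lies in $G_k$. On the other hand, the pullback of $\CU$ is topologically built from Poincar\'e bundles and bundles on $F$, so the classes (\ref{taut}) have level $k$. This proves Theorem \ref{thmA}(i), which is the main point.

\subsection{Relation to other work}
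Shen and Zhang \cite{SZ} also derive Theorem \ref{PW} from a statement like Theorem \ref{thmA}. To prove the analogue of part (i), they construct perverse decompositions for nested Hilbert schemes, establish their functoriality, and locate the tautological classes by induction on $n$. They handle products by strengthening the multiplicativity theorem of \cite{Z1}, which rests on the Lehn--Sorger formula for the cup product \cite{LS}. A later treatment by Zhang \cite{Z2} uses the Nakajima operators and the boundary operator. Here Proposition \ref{detect} and Lemma \ref{level} replace all of these arguments.

For closed curves the conjecture was proved in \cite{MS, HMMS, MSY}, and \cite{HMMS} also treats parabolic bundles with full flags. Su's recent preprint \cite{Su} treats arbitrary generic local monodromies, a setting that includes the present spaces. These results are far more general, and they rely on tools such as support theorems or $\mathfrak{sl}_2$-triples built from correspondences. We use none of them. Our method depends on the product structure of $X$, and it does not address the results of \cite{SZ} on general projective elliptic surfaces.

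Several ingredients are borrowed. Proposition \ref{detect}(i) is a variant of the description of $P_\bullet$ that \cite{dCHM2, Z1} deduce from \cite{GS}. The families $A^l\times F$ carry the cycles of Nakajima's basis \cite{Na}. For $l=n$ they are smooth Hitchin fibers, and restricting to those is familiar from \cite{dCHM1}. Other subvarieties, the upward flows, are used in \cite{Zi} to compute perverse filtrations on the top cohomology of Hilbert schemes. As in \cite{SZ}, we deduce generation from Li--Qin--Wang \cite{LQW} and compute weights by Shende's method \cite{Sh}. The weights in the general parabolic case are due to Mellit \cite{Me1, Me2}, and we include a proof for completeness. The step we believe to be new is the use of translation families to locate all products of tautological classes at once.

\subsection{Conventions}
Varieties are complex and may be reducible. Homology and cohomology have rational coefficients unless others are indicated. For $\gamma\in H^\ast(M\times N)$ and $\beta\in H_\ast(N)$, we write $\int_\beta\gamma\in H^\ast(M)$ for the slant product. We write $\bigoplus I^{a,b}$ for Deligne's splitting of a complexified mixed Hodge structure \cite[Section 3.1]{PS}. It is functorial, compatible with tensor products and duals, and satisfies $W_m\otimes\BC=\bigoplus_{a+b\le m}I^{a,b}$.

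\section{Perverse decompositions and translation families}

\subsection{Translation families}
Let $D\subset S$ be the exceptional locus, which is empty if $\Gamma$ is trivial. The group $\Gamma$ acts freely on the complement $X^\circ\subset X$ of a finite subset of $A\times\{0\}$, and $S\smallsetminus D=X^\circ/\Gamma$.

A point of $Y$ has the form $y_0+\sum_{j=1}^l\nu_j\bar x_j$. Here $y_0$ is an effective cycle supported at the singular points of $X/\Gamma$, the $\bar x_j$ are distinct nonsingular points, and $\nu_1\ge\dots\ge\nu_l\geq 1$. We call $\lambda=(y_0,\nu)$ its \emph{type}, and we set
\[
c=c(\lambda)=n-l.
\]
There are finitely many types. The points of type $\lambda$ form a nonsingular stratum $Y_\lambda$ of dimension $2l$ and codimension $2c$. Its closure is the image of the finite map
\[
\iota: X^l\to Y,\qquad (x_1,\dots,x_l)\mapsto y_0+\textstyle\sum_j\nu_j\bar x_j .
\]
The open set $U=\iota^{-1}(Y_\lambda)$ consists of the tuples in $(X^\circ)^l$ with distinct orbits, and $U\to Y_\lambda$ is a finite covering.

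Let $F_0$ be the variety of subschemes of $S$ whose cycle maps to $y_0$. For $j\geq 1$, let $F_j$ be the variety of length $\nu_j$ subschemes of $X$ supported at the origin. The subschemes of length $m$ supported at a given point of a nonsingular surface form a projective variety of dimension $m-1$ \cite{Br}. Since $\dim D\le 1$, the projective variety $F_\lambda=F_0\times\dots\times F_l$ satisfies
\[
\dim F_\lambda\le \deg y_0+\textstyle\sum_j(\nu_j-1)=c.
\]

Given $(x_j)\in U$ and $(Z_0,\dots,Z_l)\in F_\lambda$, take the union of $Z_0$ with the images in $S\smallsetminus D$ of the translates $x_j+Z_j$. As $X^\circ\to S\smallsetminus D$ is \'etale, this defines a morphism $U\times F_\lambda\to M_n$, and the square
\begin{equation}\label{square}
\begin{tikzcd}
U\times F_\lambda\arrow[r]\arrow[d]& M_n\arrow[d,"f"]\\
U\arrow[r,"\iota"]& Y
\end{tikzcd}
\end{equation}
is Cartesian as a square of topological spaces. In particular $f$ is semismall, and it is topologically locally trivial over each $Y_\lambda$.

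Fix nonzero vectors $v_1,\dots,v_l\in V$ in distinct $\Gamma$-orbits. Then $A^l\times\{(v_1,\dots,v_l)\}\subset U$, and (\ref{square}) restricts to the \emph{translation family}
\[
\tau_\lambda: A^l\times F_\lambda\to M_n .
\]
For $\gamma\in H^d(M_n)$, let
\[
r_\lambda(\gamma)\in H^{d-2c}(A^l)\otimes H^{2c}(F_\lambda)
\]
be the indicated K\"unneth component of $\tau_\lambda^\ast\gamma$.

\subsection{Perverse decompositions}
The maps $r_\lambda$ determine the perverse filtration.

\begin{prop}\label{detect}
There is a decomposition $H^d(M_n)=\bigoplus_\lambda H^d_\lambda$ such that:
\begin{enumerate}
\item[(i)] $P_kH^d(M_n)$ is the sum of the $H^d_\lambda$ with $d-c(\lambda)\le k$;
\item[(ii)] $r_\lambda$ is injective on $H^d_\lambda$, and vanishes on $H^d_\mu$ for $\mu\ne\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
The decomposition theorem for semismall maps (\cite{BM}, \cite[Section 4.2]{dCM}) states that
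\begin{equation}\label{DT}
Rf_\ast\BQ_{M_n}\cong\bigoplus_\lambda K_\lambda[-2c(\lambda)],
\end{equation}
where $K_\lambda[2l]$ is the intersection complex on $\overline{Y}_\lambda$ of the local system $L_\lambda=R^{2c}f_\ast\BQ|_{Y_\lambda}$. We put $H^d_\lambda=H^{d-2c}(Y,K_\lambda)$.

By (\ref{square}), the pullback of $L_\lambda$ to $U$ is constant with fiber $H^{2c}(F_\lambda)$. The adjunction map $L_\lambda\to\iota_\ast\BQ_U\otimes H^{2c}(F_\lambda)$ is split by the trace. Since $\iota$ is finite and $X^l$ is nonsingular, $\iota_\ast\BQ_{X^l}[2l]$ is the intermediate extension of its restriction to $Y_\lambda$. Hence the adjunction map extends to a split injection
\begin{equation}\label{split}
K_\lambda\hookrightarrow\iota_\ast\BQ_{X^l}\otimes H^{2c}(F_\lambda).
\end{equation}
In particular, $K_\lambda$ is a sheaf placed in degree $0$.

(i) The map $h\circ\iota$ is the projection $A^l\times V^l\to V^l$ followed by a finite map $\bar\iota: V^l\to B$. Therefore
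\[
Rh_\ast\iota_\ast\BQ_{X^l}[n-2c]\cong\bigoplus_i H^i(A^l)\otimes\big(\bar\iota_\ast\BQ_{V^l}[l]\big)[-c-i],
\]
and $\bar\iota_\ast\BQ_{V^l}[l]$ is perverse. The $i$-th summand sits in perverse degree $c+i$. As $V^l$ is contractible, its hypercohomology is exactly $H^i(X^l)$. Perverse truncation commutes with direct sums, so (\ref{DT}) and (\ref{split}) show that the perverse filtration is the direct sum of filtrations on the $H^d_\lambda$, and that the one on $H^d_\lambda$ jumps only in degree $c+(d-2c)=d-c$.

(ii) Let $e:A^l\to Y_\lambda$ be the restriction of $\iota$. By proper base change, the pullback $\tau_\lambda^\ast$ is the map
\[
H^d(Y,Rf_\ast\BQ)\to H^d(A^l,e^\ast Rf_\ast\BQ).
\]
The complex $e^\ast Rf_\ast\BQ$ has no cohomology above degree $2c$, and $r_\lambda$ is obtained by composing with its projection to $e^\ast R^{2c}f_\ast\BQ[-2c]$. This projection kills the summands of (\ref{DT}) with $c(\mu)\neq c$. If $c(\mu)=c$ and $\mu\ne\lambda$, then $e^\ast K_\mu=0$, because the cycles in $\overline Y_\mu\smallsetminus Y_\mu$ contain fewer than $l$ distinct nonsingular points. Finally, on $H^d_\lambda$ the map $r_\lambda$ is the composition
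\[
H^{d-2c}(Y,K_\lambda)\hookrightarrow H^{d-2c}(X^l)\otimes H^{2c}(F_\lambda)\xrightarrow{\ \sim\ }H^{d-2c}(A^l)\otimes H^{2c}(F_\lambda)
\]
of the injection given by (\ref{split}) with restriction to $A^l$.
\end{proof}

We define the perverse decomposition by
\[
G_kH^d(M_n)=\bigoplus_{d-c(\lambda)=k}H^d_\lambda .
\]
It splits $P_\bullet$ by Proposition \ref{detect}(i). We say that $\gamma\in H^\ast(M_n)$ has \emph{level $k$} if
\[
\tau_\lambda^\ast\gamma\in\bigoplus_{i+j=k}H^i(A^l)\otimes H^{2j}(F_\lambda)\qquad\text{for every }\lambda .
\]
Levels add under the cup product.

\begin{cor}\label{cor}
\leavevmode
\begin{enumerate}
\item[(i)] A class of level $k$ lies in $G_kH^\ast(M_n)$.
\item[(ii)] For a nonsingular projective compactification $\bar S$ of $S$, the restriction $H^\ast(\bar S^{[n]})\to H^\ast(M_n)$ is surjective.
\end{enumerate}
\end{cor}

\begin{proof}
If $\gamma\in H^d(M_n)$ has level $k$ and $r_\lambda(\gamma)\neq0$, then $k=(d-2c)+c$. So (i) follows from Proposition \ref{detect}(ii).

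By the same proposition, the maps $\tau_\lambda^\ast$ embed $H^d(M_n)$ in the degree $d$ cohomology of a projective variety. Hence $H^d(M_n)$ has weights at most $d$. The weight $d$ part is the image of the cohomology of any nonsingular compactification \cite[Corollaire 3.2.17]{D2}, which gives (ii).
\end{proof}

\section{Tautological classes on Hilbert schemes}

\subsection{The universal bundle}\label{universal}
Let $\CP$ be the Poincar\'e bundle on $A\times E$, trivial along both axes, so that
\begin{equation}\label{poincare}
c_1(\CP)\in H^1(A)\otimes H^1(E).
\end{equation}
We give it the $\Gamma$-linearization used in \cite{Gr}; nothing below depends on which linearization this is. Let $\CZ\subset S\times X$ and $\Xi\subset M_n\times S$ be the universal subschemes, and put $Q=\Xi\times_S\CZ$. There are natural maps
\[
M_n\xleftarrow{\ \rho\ }Q\xrightarrow{\ \phi\ }A,
\]
with $\rho$ finite and flat of degree $n|\Gamma|$. The bundle of Section \ref{setup} is the Fourier--Mukai transform
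\begin{equation}\label{defU}
\CU_n=(\rho\times\id_E)_\ast(\phi\times\id_E)^\ast\CP .
\end{equation}
By base change, $\CU_n$ is obtained from $\CU_1$ by pulling back to $\Xi\times E$ and pushing forward to $M_n\times E$.

\subsection{Proof of Theorem \ref{thmA}(i)}
Since levels add under products, Theorem \ref{thmA}(i) follows from Corollary \ref{cor}(i) and the next lemma.

\begin{lemma}\label{level}
A tautological class of Chern degree $k$ has level $k$.
\end{lemma}

\begin{proof}
Fix a type $\lambda$. Over $S\smallsetminus D$, the cover $\CZ\to S$ is the $\Gamma$-torsor $X^\circ$. Hence the pullback of $Q$ along $\tau_\lambda$ is
\begin{equation}\label{cover}
A^l\times\Big(Q_0\sqcup\coprod_{j=1}^l\Gamma\times Q_j\Big),
\end{equation}
where each $Q_j$ is finite and flat over $F_\lambda$. The fiber of $Q_0$ over $(Z_0,\dots,Z_l)$ is $Z_0\times_S\CZ$, and the fiber of $Q_j$ for $j\geq 1$ is $Z_j$. Let $\epsilon_j:Q_j\to X\to A$ be the projections. Then $\phi$ is given by
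\[
(a,w)\mapsto\epsilon_0(w)\quad\text{on }A^l\times Q_0,\qquad
(a,g,w)\mapsto g\big(a_j+\epsilon_j(w)\big)\quad\text{on }A^l\times\Gamma\times Q_j .
\]

Each $\epsilon_j$ has finite set-theoretic image, since $Q_0$ lies over $X\smallsetminus X^\circ$ and the other $Q_j$ lie over the origin. So $\epsilon_j$ lifts, as a map of analytic spaces, to the universal cover $\BC$ of $A$. Multiply these lifts by $s\in\BC$ and use the resulting maps in (\ref{defU}). This gives a family of vector bundles over the $s$-line, with one summand for each piece of (\ref{cover}). Comparing $s=1$ with $s=0$, we get an isomorphism of topological vector bundles
\begin{equation}\label{splitU}
(\tau_\lambda\times\id_E)^\ast\CU\cong\CV_0\oplus\bigoplus_{j=1}^l\bigoplus_{g\in\Gamma}\CV_j\otimes\CP_{j,g}.
\end{equation}
Here $\CV_j$ is the direct image of $\CO_{Q_j}$, a bundle on $F_\lambda$, and $\CP_{j,g}$ is the pullback of $\CP$ under $(a,x)\mapsto(ga_j,x)$. By (\ref{poincare}), the class $\ch_k$ of (\ref{splitU}) lies in
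\[
\bigoplus_i H^i(A^l)\otimes H^{2(k-i)}(F_\lambda)\otimes H^i(E).
\]
Thus $\int_\beta\ch_k(\CU)$ has level $k$.

Now restrict to a point $x\in R$. The summand given by $Q_0$ is pulled back from $F_\lambda$ together with its $\Gamma_x$-action, and $\Gamma_x$ permutes the other summands freely. So $\tau_\lambda^\ast\CU_{x,\chi}$ is topologically the sum of a bundle on $F_\lambda$ and of one bundle $\CV_j\otimes\CP_{j,g}|_{A^l\times\{x\}}$ from each $\Gamma_x$-orbit of summands. By (\ref{poincare}), its Chern character is pulled back from $F_\lambda$. Thus $\ch_k(\CU_{x,\chi})$ has level $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}(ii)}
We first consider the surface $S$. Fix $\bar S$ as in Corollary \ref{cor}.

\begin{lemma}\label{span}
The total classes $\int_\beta\ch(\CU_1)$ and $\ch\big((\CU_1)_{x,\chi}\big)$ span $H^\ast(S)$.
\end{lemma}

\begin{proof}
If $\Gamma$ is trivial, then $\CU_1$ is the pullback of $\CP$, and $\beta\mapsto\int_\beta\ch(\CP)$ is the cohomological Fourier isomorphism $H_\ast(E)\to H^\ast(A)=H^\ast(S)$.

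Otherwise $\bar S$ is birationally ruled over $A/\Gamma\cong\BP^1$, hence rational. By Corollary \ref{cor}(ii), the map $\ch:K(S)_\BQ\to H^\ast(S)$ is then surjective. Consider the maps of Grothendieck groups of (equivariant) coherent sheaves
\[
K_\Gamma(E)\to K_\Gamma(A)\to K_\Gamma(X)\to K(S).
\]
The first is the integral transform with kernel $\CP$, the second is pullback, and the third is the invariant part of the integral transform with kernel $\CO_\CZ$. They are bijective by Mukai's equivalence (\cite{Mu}, \cite[Section 4.1]{Gr}), homotopy invariance \cite[Theorem 5.4.17]{CG}, and the McKay equivalence \cite{KV, BKR}, respectively. By base change, their composition is
\[
\CG\mapsto \big(R\pr_{S\ast}(\CU_1\otimes\pr_E^\ast\CG)\big)^\Gamma .
\]

The space $K_\Gamma(E)_\BQ$ is spanned by $\CO_E\otimes\BC[\Gamma]$ and the simple sheaves supported on orbits. The image of the first has Chern character $\int_{[E]}\ch(\CU_1)$. The image of a simple sheaf on the orbit of $x$ is some $(\CU_1)_{x,\chi}$ if $x\in R$, and has Chern character $\int_{[x]}\ch(\CU_1)$ otherwise.
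\end{proof}

For $\gamma\in H^\ast(\bar S)$, regard $\Xi$ as a closed subscheme of $M_n\times\bar S$ and put
\[
\Theta(\gamma)=\pr_{M_n\ast}\big(\ch(\CO_\Xi)\cup\pr_{\bar S}^\ast(\gamma\cup\mathrm{td}_{\bar S})\big)\in H^\ast(M_n).
\]
The same formula defines classes on $\bar S^{[n]}$. For any nonsingular projective surface, the homogeneous components of these classes generate the cohomology ring of the Hilbert scheme \cite[Theorem 1.2]{LQW}. By Corollary \ref{cor}(ii), the homogeneous components of the $\Theta(\gamma)$ therefore generate $H^\ast(M_n)$.

The class $\ch(\CO_\Xi)$ lifts to cohomology with supports in $\Xi\subset M_n\times S$. By excision, $\Theta(\gamma)$ depends only on $\gamma|_S$, so we may view $\Theta$ as a linear map on $H^\ast(S)$. Extend $\CU_1$ and its eigenbundles to coherent sheaves on $\bar S\times E$ and $\bar S$. The Grothendieck--Riemann--Roch theorem then gives
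\[
\Theta\Big(\int_\beta\ch(\CU_1)\Big)=\int_\beta\ch(\CU_n),\qquad
\Theta\Big(\ch\big((\CU_1)_{x,\chi}\big)\Big)=\ch\big((\CU_n)_{x,\chi}\big).
\]
By Lemma \ref{span}, every homogeneous component of every $\Theta(\gamma)$ is a linear combination of the classes (\ref{taut}). This proves Theorem \ref{thmA}(ii). \qed

\section{Character varieties and the P=W conjecture}

\subsection{Overview}
We deduce Theorem \ref{PW} from Theorem \ref{thmA} in three steps.
\begin{enumerate}
\item[1.] We recall the universal families on $M_n$ and $\CM'_n$, and how nonabelian Hodge theory identifies them.
\item[2.] We show that a tautological class of Chern degree $k$ has type $(k,k)$ on $\CM'_n$, up to tautological classes of Chern degree $k-1$.
\item[3.] We compare the two filtrations.
\end{enumerate}

\subsection{Step 1: universal families}\label{step1}
Let $u:E\to C$ be the quotient map. The marked points of $C$ are the points of $u(R)$. Put
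\[
\CE=\big((\id\times u)_\ast\CU\big)^\Gamma .
\]
For $x\in R$, the order of vanishing at $x$ defines a flag in $\CE|_{M_n\times\{u(x)\}}$ whose graded pieces are the $\CU_{x,\chi}$. Since $\CP$ is trivial on $A\times\{o\}$, one of the pieces at $u(o)$ is $\CO^{[n]}=\pr_{M_n\ast}\CO_\Xi$. We refine the flag there by the \emph{distinguished line}, the trivial subbundle spanned by $1\in\CO^{[n]}$.

Gr\"ochenig's isomorphism \cite[Theorems 4.1 and 5.1]{Gr} is constructed from this parabolic bundle, equipped with a Higgs field whose residues vanish on the graded pieces. See \cite{J} for a list of the flags. We denote the nonzero graded pieces at a marked point $p$ by $\CE_{p,i}$. As the distinguished line is trivial, for each $k$ we have
\begin{equation}\label{pieces}
\big\langle \ch_k(\CE_{p,i})\big\rangle_{p,i}=\big\langle\ch_k(\CU_{x,\chi})\big\rangle_{x,\chi}.
\end{equation}
We write $J_k\subset H^{2k}(M_n,\BC)$ for the complex span of these classes, and put $J_{-1}=0$.

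Let $\alpha_{p,i}$ be any real parabolic weights defining the stability condition of $M_n$. At each $p$ they are distinct modulo $\BZ$. Adding a constant to the weights at one point does not affect stability, so we normalize the parabolic degree to be $0$.

Let $\Sigma\subset C$ be the complement of small open discs around the marked points, with boundary circles $\partial_p$. Let $\ell_{p,i}$ be the trivial line bundle on $\partial_p$ with the flat connection $d+\sqrt{-1}\,\alpha_{p,i}\,d\theta$. The character variety $\CM'_n$ parametrizes the irreducible local systems on $\Sigma$ whose restriction to each $\partial_p$ is isomorphic to $\bigoplus_i\ell_{p,i}^{\,\oplus\mathrm{rk}\,\CE_{p,i}}$.

The eigenspace corresponding to the distinguished line has dimension one. After twisting by its dual, scalars act trivially on the tautological family over the variety of representations. The family therefore descends to an algebraic family $\CL$ of local systems on $\Sigma$ parametrized by $\CM'_n$. We have
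\begin{equation}\label{boundary}
\CL|_{\CM'_n\times\partial_p}=\bigoplus_i\CL_{p,i}\boxtimes\ell_{p,i},
\end{equation}
where the $\CL_{p,i}$ are algebraic vector bundles on $\CM'_n$, and the distinguished one is trivial.

We quote the nonabelian Hodge theorem in its gauge-theoretic form.

\begin{thm}[\cite{Si, Ko, BB}]\label{NAH}
Simpson's correspondence is a homeomorphism $M_n\cong\CM'_n$ which identifies the universal families topologically. That is, $\CE_{p,i}\cong\CL_{p,i}$, and $\CE$ is obtained by extending $\CL$ over the disc around each $p$ as $\bigoplus_i\CL_{p,i}$, using (\ref{boundary}) and the given trivializations of the $\ell_{p,i}$.
\end{thm}

The assertion about families records how the homeomorphism is constructed in \cite{Ko, BB}. Both spaces are realized as the space of irreducible solutions of Hitchin's equations on one fixed hermitian parabolic bundle, modulo gauge transformations. On small circles around $p$, the flat connection of a solution tends to $d+\sqrt{-1}\,\mathrm{diag}(\alpha_{p,i})\,d\theta$. Gauge transformations extend continuously to $p$ and preserve the weight spaces there. The fixed bundle, twisted by the dual of its distinguished line, thus descends to both universal families.

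From now on, $W_\bullet$ and $I^{a,b}$ on $H^\ast(M_n)=H^\ast(\CM'_n)$ refer to the mixed Hodge structure of $\CM'_n$.

\subsection{Step 2: weights of the tautological classes}
We use two facts from \cite[Sections 8.3 and 9.1]{D3}. First, the cohomology of simplicial schemes, and of pairs of them, carries functorial mixed Hodge structures compatible with products and long exact sequences. Second, the class $\ch_k$ of an algebraic vector bundle on a simplicial scheme lies in $I^{k,k}$, because $H^{2k}(B\mathrm{GL}_r)$ is of type $(k,k)$.

\begin{prop}\label{weights}
We have $J_k\subset I^{k,k}$, and $\int_\beta\ch_k(\CU)\in I^{k,k}+J_{k-1}$ for every $\beta\in H_\ast(E)$.
\end{prop}

\begin{proof}
The first assertion follows from (\ref{pieces}) and Theorem \ref{NAH}, since the $\CL_{p,i}$ are algebraic.

For the second, we first pass from $\CU$ to $\CE$. Near $x\in R$, choose a coordinate $z$ on which $\Gamma_x$ acts linearly. Locally $\CU$ is equivariantly isomorphic to $\bigoplus_\chi\CU_{x,\chi}\boxtimes\CO_E$, and its subsheaf $(\id\times u)^\ast\CE$ is $\bigoplus_\chi\CU_{x,\chi}\boxtimes z^{m_\chi}\CO_E$ for some integers $m_\chi\geq0$. So the quotient is filtered, by powers of $z$, with graded pieces that are sums of the sheaves $\CU_{x,\chi}\boxtimes\CO_x$. It follows that
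\[
\int_\beta\ch_k(\CU)-\int_{u_\ast\beta}\ch_k(\CE)\in J_{k-1}.
\]
It remains to show that $\int_\delta\ch_k(\CE)\in I^{k,k}+J_{k-1}$ for $\delta\in H_\ast(C)$.

Following \cite{Sh}, we triangulate $\Sigma$, order the vertices, and regard the resulting simplicial set as a simplicial scheme whose terms are finite sets of points. Then $H_\ast(\Sigma,\partial\Sigma)$ is of type $(0,0)$. The fibers of $\CL$ at the vertices, with parallel transport along the edges, form an algebraic vector bundle on $\CM'_n\times\Sigma$.

Let $T_p$ be a product of copies of $\BC^\ast$, one for each $\ell_{p,i}$. Let $BT_p$ be its simplicial classifying space, with tautological line bundles $\xi_{p,i}$. Once bases are chosen at the vertices, parallel transport in the $\ell_{p,i}$ defines a morphism $\partial_p\to BT_p$ which pulls $\xi_{p,i}$ back to $\ell_{p,i}$. We form the termwise pushout
\[
N=\Sigma\cup_{\partial\Sigma}\coprod_pBT_p,\qquad N_m=\big(\Sigma_m\smallsetminus(\partial\Sigma)_m\big)\sqcup\coprod_pT_p^{\,m}.
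\]
By (\ref{boundary}), the bundle $\CL$ and the bundles $\bigoplus_i\CL_{p,i}\boxtimes\xi_{p,i}$ on $\CM'_n\times BT_p$ glue to an algebraic vector bundle $\widetilde\CL$ on $\CM'_n\times N$.

The trivializations of the $\ell_{p,i}$ extend the maps $\partial_p\to|BT_p|$ over the discs. This gives a continuous map $\kappa:C\to|N|$ to the geometric realization, and Theorem \ref{NAH} says that $(\id\times\kappa)^\ast\widetilde\CL\cong\CE$.

Write $\kappa_\ast\delta=\delta'+\delta''$ in $H_\ast(N,\BC)$, where $\delta'$ is the component of type $(0,0)$. By excision, $H_\ast(N,\coprod_pBT_p)=H_\ast(\Sigma,\partial\Sigma)$ is of type $(0,0)$. Hence $\delta''$ comes from $\coprod_pBT_p$. Since $H_0(N)$ is of type $(0,0)$ and $H_1(BT_p)=0$, it is the image of a class $\sum_p\delta_p$ with $\delta_p\in H_2(BT_p,\BC)$. Therefore
\begin{equation}\label{correction}
\int_\delta\ch_k(\CE)=\int_{\delta'}\ch_k(\widetilde\CL)+\sum_{p,i}\Big(\int_{\delta_p}c_1(\xi_{p,i})\Big)\,\ch_{k-1}(\CL_{p,i}).
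\end{equation}
The first term lies in $I^{k,k}$ and the second in $J_{k-1}$.
\end{proof}

\subsection{Step 3: comparison of the filtrations}

\begin{proof}[Proof of Theorem \ref{PW}]
We may use complex coefficients. By Theorem \ref{thmA}, the space $P_k$ is spanned by the products of tautological classes of total Chern degree at most $k$.

By Proposition \ref{weights}, we can subtract an element of $J_{j-1}$ from each class $\int_\beta\ch_j(\CU)$ so that the result lies in $I^{j,j}$. We leave the classes $\ch_j(\CU_{x,\chi})\in I^{j,j}$ unchanged. This change of generators is triangular with respect to the Chern degree. So $P_k$ is also spanned by the products of the new generators of total Chern degree at most $k$.

The new products of total Chern degree $j$ lie in $I^{j,j}$, and as $j$ varies they span the cohomology. Since the sum of the $I^{a,b}$ is direct, those of degree $j$ span $I^{j,j}$, and $I^{a,b}=0$ for $a\ne b$. We conclude that
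\[
P_k=\bigoplus_{j\le k}I^{j,j}=W_{2k}=W_{2k+1}.\qedhere
\]
\end{proof}

\begin{rmk}
Shen and Zhang also formulate a refinement of Theorem \ref{PW} that matches the two splittings. We obtain it in the following form. Both $G_\bullet$ and $I^{\bullet,\bullet}$ are multiplicative splittings of the same filtration. Hence the projections $G_k\otimes\BC\to I^{k,k}$ form a canonical isomorphism of bigraded rings.

If the weights lie in $\frac1m\BZ$, this isomorphism is defined over $\BQ$. Indeed, the maps $\partial_p\to BT_p$ can then be chosen to factor through the classifying spaces of the $m$-torsion subgroups. Gluing these to $\Sigma$ gives a simplicial set with finite terms and with the rational homology of $C$. It supplies the classes $\delta'$, which are therefore rational.

The two splittings need not coincide as subspaces. For such weights and $\delta=[C]$, the coefficients in (\ref{correction}) are $\pm\alpha_{p,i}$, because a flat section of $\ell_{p,i}$ has winding number $-m\alpha_{p,i}$ on the $m$-fold cover of $\partial_p$. In type $\tilde A_0$ with $n\geq2$, the piece $\CO^{[n]}/\CO$ has nonzero weight. The class $\int_{[E]}\ch_2(\CU)\in G_2$ then has a nonzero component in $I^{1,1}$, proportional to $c_1(\CO^{[n]})$.
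\end{rmk}

\end{document}
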